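\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\re}{Re}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Lone}{\mathcal{L}^1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fpint}{\mathop{\mathrm{fp}}\!\int}

\begin{document}

\title[Relative Determinants of SG-Operators]
{Relative Determinants of SG-Pseudodifferential Operators via the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


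\begin{abstract}
Maniccia, Schrohe and Seiler showed that M\"uller's relative determinant of two
positive elliptic SG-pseudodifferential operators on $\rz^n$ is the quotient of
their zeta-regularized determinants. We give a short proof based on the
composition formula, Duhamel's principle and Fubini's theorem. It includes the
asymptotics of the regularized heat trace and the regularity of the zeta
function at the origin, and it applies to systems of any real order $\mu>0$.
The same lemmas yield the expansion of the regularized resolvent trace.
\end{abstract}

\maketitle

\section{Introduction}

Zeta-regularized determinants go back to Ray and Singer \cite{RaSi}. For a
positive elliptic operator $A$ on a closed manifold, the function
$\zeta_A(z)=\tr A^{-z}$ continues meromorphically to the plane and has no pole
at the origin, by the work of Seeley \cite{Seel}. One may therefore put
\begin{equation}\label{eq:det}
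 \det A=\exp\big(-\zeta_A'(0)\big).
\end{equation}
On $\rz^n$, no power of an operator like $1-\Delta$ has a trace, and a
substitute is needed.

M\"uller \cite{Mull} compares $A$ with a reference operator $A_0$ for which
$e^{-tA}-e^{-tA_0}$ is of trace class. Provided the trace of this difference
behaves well at $t=0$ and $t=\infty$, he continues
\begin{equation}\label{eq:relzeta}
 \zeta(z;A,A_0)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}
 \tr\big(e^{-tA}-e^{-tA_0}\big)\,dt
\end{equation}
to $z=0$ and defines the \textit{relative determinant}
$\det(A,A_0)=\exp(-\zeta'(0;A,A_0))$.

Maniccia, Schrohe and Seiler \cite{MSS} instead treat a single operator with a
classical SG-symbol $a\in S^{\mu,0}_\cl$; the notation is explained in the
Appendix. They replace the trace by a finite-part integral $\TR$, modelled on
that of Kontsevich and Vishik \cite{KoVi}, and use \eqref{eq:det} with
$\zeta_A(z)=\TR A^{-z}$. Their Theorem 4.5 states that, for positive
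self-adjoint elliptic operators of order $\mu\in\nz$, the two notions are
compatible:
\begin{equation}\label{eq:main}
 \det(A,A_0)=\frac{\det A}{\det A_0}.
\end{equation}
Their proof, the only one we know of, uses the description of the complex powers
as a holomorphic family of classical symbols \cite{MSS0}, an SG-version of the
weakly parametric calculus of Grubb and Seeley \cite{GrSe}, and a Mellin
inversion which requires estimates for $\Gamma(z)\zeta_A(z)$ on vertical lines
\cite{GrSe2}.

The proof given here needs none of these. Each step of an SG-parametrix
construction gains one order in $x$ as well as in $\xi$, so after finitely many
steps the error is of trace class. For the heat equation this gives
\begin{equation}\label{eq:idea}
 e^{-tA}=\op\big(H(t[\xi]^\mu,x,\xi)\big)+R(t),
\end{equation}
where $H$ is a rapidly decreasing function with values in the fixed space
$S^{0,0}_\cl$ and $R(t)$ is of trace class. Since $\TR$ extends to sums of this
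kind, we never have to know the symbol of $R(t)$. A bound for $e^{-tA}$ on $L^2$,
which comes from the spectral theorem, is enough. The heat trace expansion then
reduces to a one-dimensional integral, and \eqref{eq:main} to the substitution
$s=t[\xi]^\mu$.

The proof of \eqref{eq:main} occupies Sections \ref{sec:trace}--\ref{sec:rel}.
From outside it takes the standard facts (A1)--(A4) of the Appendix.
Section \ref{sec:res} is a complement, in which we recover the resolvent trace
expansion \cite[Theorem 3.1]{MSS} and remove the assumption of self-adjointness.
We neither use nor reprove the fact, known from \cite{MSS0,MSS}, that the
operators $e^{-tA}$, $A^{-z}$ and $(\lambda-A)^{-k}$ are themselves
pseudodifferential.

The individual tools are classical; our contribution is to combine them as in
\eqref{eq:idea}. Transport equations for heat symbols can be found in Kumano-go
\cite[Chapter 7]{Kuma}, and logarithms in the heat trace of a pseudodifferential
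operator in Duistermaat and Guillemin \cite{DuGu}. Lemma \ref{lem:exp} is an
elementary case of the singular asymptotics of Br\"uning and Seeley \cite{BrSe},
and is close to \cite[Theorem 2.1]{GrSe}. The use of $1/\lambda$ as a smooth
variable in Section \ref{sec:res} is also an idea of \cite{GrSe}. Finite parts of
truncated traces are familiar from Melrose's $b$-trace \cite{Melr}, and trace
class remainders of heat parametrices from, e.g., Gil and Loya \cite{GiLo}.
Battisti and Coriasco \cite{BaCo} used radial compactification to show that
complex powers of SG-operators are classical. For other approaches to trace
expansions, outside the SG-setting, see Loya \cite{Loya}, Fischer \cite{Fisc}
and Seiler \cite{Seil1,Seil2}.

\section{The Regularized Trace and the Determinant}\label{sec:trace}

\subsection{Finite Parts}

Let $X$ be the radial compactification of $\rz^n$, so that $C^\infty(X)$ is the
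space of classical symbols of order zero. For $f\in C^\infty(X)$ the function
$\phi(u)=\int_{|\omega|=1}f(\omega/u)\,d\omega$ is smooth on $[0,1]$. If $\phi_j$
are its Taylor coefficients at $0$, polar coordinates give
\begin{equation}\label{eq:fp}
 \int_{|x|\le\rho}f\,dx=\sum_{j<n}\frac{\phi_j}{n-j}\,\rho^{n-j}
 +\phi_n\log\rho+\fpint f\,dx+o(1),\qquad\rho\to\infty,
\end{equation}
where the constant term, called the \textit{finite part}, is
$$\fpint f\,dx=\int_{|x|\le1}f\,dx
 +\int_0^1\Big(\phi(u)-\sum_{j\le n}\phi_ju^j\Big)\frac{du}{u^{n+1}}
 -\sum_{j<n}\frac{\phi_j}{n-j}.$$
It is a continuous linear functional on $C^\infty(X)$. By \eqref{eq:fp} it
vanishes on constants.

\subsection{An Extension of the Regularized Trace}

Let $\calC$ be the vector space of operators $\op(p)$ with
$p\in C^\infty(X_x,S^\nu(\rz^n_\xi))$ for some $\nu<-n$. Such an operator has a
continuous kernel. The matrix trace of this kernel on the diagonal is
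$\kappa(x)=(2\pi)^{-n}\int\tr p(x,\xi)\,d\xi\in C^\infty(X)$. As in
\cite[Section 2.3]{MSS} we set
\begin{equation}\label{eq:TR}
 \TR\op(p)=\fpint\kappa\,dx
 =(2\pi)^{-n}\int\Big(\fpint\tr p(x,\xi)\,dx\Big)\,d\xi .
\end{equation}
We write $\Lone$ for the trace class on $L^2(\rz^n)$, with norm $\|\cdot\|_1$.

\begin{lemma}\label{lem:ext}
The formula $\TR(B+S)=\TR B+\tr S$, where $B\in\calC$ and $S\in\Lone$, defines a
linear functional on $\calC+\Lone$.
\end{lemma}

\begin{proof}
We must check that $\TR B=\tr B$ for $B\in\calC\cap\Lone$; compare
\cite[Lemma 4.4]{MSS}. Let $\chi_\rho$ be the indicator function of
$\{|x|\le\rho\}$. By (A4), $\int_{|x|\le\rho}\kappa\,dx=\tr(\chi_\rho B\chi_\rho)$.
This tends to $\tr B$, because $\chi_\rho\to1$ strongly. So the divergent terms
in \eqref{eq:fp} vanish and the constant term is $\tr B$.
\end{proof}

\subsection{The Zeta Function}\label{sec:zeta}

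Let $a\in S^{\mu,0}_\cl$ with $\mu>0$, and let $A=\op(a)$ have the Sobolev space
$H^\mu(\rz^n)$ as its domain. The determinant is defined in \cite{MSS} when $a$
is elliptic with respect to a sector
$$\Lambda=\Lambda(\theta)=\{\rho e^{i\varphi}:\rho\ge0,\
 \theta\le\varphi\le2\pi-\theta\},\qquad0<\theta<\pi,$$
which contains no spectrum of $A$. If such an $A$ is self-adjoint, then
$A\ge\delta$ for some $\delta>0$, and $\theta$ can be taken as small as we like,
see Section \ref{sec:ell}. By the spectral theorem $A$ then has the following
property, which is all we assume in Sections \ref{sec:heat} and \ref{sec:mellin}:
\begin{itemize}
\item[(H)] $a$ is $\Lambda(\theta)$-elliptic for some $\theta<\pi/2$, and $-A$
generates a strongly continuous semigroup on $L^2(\rz^n)$ with
$\|e^{-tA}\|\le Ce^{-\delta t}$, $\delta>0$.
\end{itemize}
The complex powers are given by
\begin{equation}\label{eq:powers}
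 A^{-z}=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-tA}\,dt,\qquad\re z>0.
\end{equation}
We let $\zeta_A$ be the meromorphic continuation of $\TR A^{-z}$ from
$\re z>n/\mu$, and define $\det A$ by \eqref{eq:det}. Theorem \ref{thm:zeta}
will show that this is possible. The zeta function of \cite{MSS} is meromorphic
and is given by \eqref{eq:TR} on that half-plane, so it is the same function.

\section{The Heat Operator and Its Regularized Trace}\label{sec:heat}

In this section we prove the following theorem.

\begin{theorem}\label{thm:heat}
Assume {\rm(H)}. Then $e^{-tA}\in\calC+\Lone$ for $t>0$. The function
$\TR e^{-tA}$ is continuous, decreases rapidly as $t\to\infty$, and satisfies
\begin{equation}\label{eq:heat}
 \TR e^{-tA}\sim\sum_{j=0}^\infty c_j\,t^{(j-n)/\mu}
 +\sum_{l=1}^\infty(c_l'\log t+c_l'')\,t^l,\qquad t\to0+,
\end{equation}
with $c'_l=0$ unless $\mu l\in\nz$.
\end{theorem}

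\subsection{Rescaled Symbols}

Let $\Sigma$ be either $[0,\infty)$ or $\Lambda$. The second case is needed only
in Section \ref{sec:res}, and there derivatives are complex derivatives taken
within $\Lambda$, vertex included.

\begin{definition}
For a Fr\'echet space $E$, let $\calO^{-k}(\Sigma,E)$ consist of the $E$-valued
functions $H$, holomorphic near $\Sigma$, for which $(1+|s|)^{k+l}H^{(l)}(s)$ is
bounded on $\Sigma$ for every $l\in\nz_0$. Here $k\in\nz_0$, and
$\calO^{-\infty}$ is the intersection over all $k$.
\end{definition}

The \textit{rescaling} of $H\in\calO^{-k}(\Sigma,S^{\nu,m}_\cl)$ is denoted by
the corresponding small letter:
$$h(t,x,\xi)=H(t[\xi]^\mu,x,\xi),\qquad t\in\Sigma.$$
Then $\partial_th$ is the rescaling of $[\xi]^\mu\partial_sH$, and
$\partial_{\xi_i}h$ is the rescaling of
$$\partial_{\xi_i}H+\mu[\xi]^{-1}(\partial_{\xi_i}[\xi])\,s\partial_sH
 \;\in\;\calO^{-k}(\Sigma,S^{\nu-1,m}_\cl).$$
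By induction,
\begin{equation}\label{eq:est}
 |\partial_t^l\partial_\xi^\alpha\partial_x^\beta h|\le
 C_{l\alpha\beta}\,(1+|t|[\xi]^\mu)^{-k}\,
 [\xi]^{\nu+\mu l-|\alpha|}\,[x]^{m-|\beta|}.
\end{equation}
Thus $(1+|t|)^kh(t)$ is bounded in $S^{\nu,m}$. Using the bound for
$\partial_t^{K+1}h$ and the mean value theorem, we also see that
\begin{equation}\label{eq:CK}
 h\in C^K(\Sigma,S^{\nu+\mu(K+1),m}),\qquad K\in\nz_0.
\end{equation}

Suppose that $\nu=m=0$ and $\mu k>n$. The estimate \eqref{eq:est} with $\beta=0$
also holds for all derivatives of $h$ along smooth vector fields on $X_x$. Hence
$\op(h(t))\in\calC$ for $t\ne0$, and \eqref{eq:TR} reads
\begin{equation}\label{eq:G}
 \TR\op(h(t))=\int G(t[\xi]^\mu,\xi)\,d\xi,\qquad
 G(s,\xi)=(2\pi)^{-n}\fpint\tr H(s,x,\xi)\,dx.
\end{equation}
By the continuity of the finite part, $G\in\calO^{-k}(\Sigma,C^\infty(X))$.
Integrals of this form are easy to expand.

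\begin{lemma}\label{lem:exp}
Let $G\in\calO^{-k}(\Sigma,C^\infty(X))$ with $\mu k>n$. Then, uniformly as
$t\to0$ in $\Sigma$,
$$\int G(t[\xi]^\mu,\xi)\,d\xi\sim\sum_{j=0}^\infty c_j\,t^{(j-n)/\mu}
 +\sum_{l=0}^\infty(c_l'\log t+c_l'')\,t^l.$$
Here $c_l'=0$ unless $\mu l\in\nz_0$, and $c_0'=0$ if $G(0,\cdot)=0$.
\end{lemma}

\begin{proof}
The integral over $|\xi|\le1$ is holomorphic near $t=0$. Given $K$, choose an
integer $J>n+\mu K$. For $\rho\ge1$, Taylor's formula in $1/\rho$ gives
$$\int_{|\omega|=1}G(s,\rho\omega)\,d\omega
 =\sum_{j<J}g_j(s)\rho^{-j}+\tilde g(s,\rho),$$
with $g_j\in\calO^{-k}(\Sigma,\cz)$ and $|\partial_s^l\tilde g|\le C_l\rho^{-J}$.
By the choice of $J$, the function
$\int_1^\infty\tilde g(t\rho^\mu,\rho)\rho^{n-1}d\rho$ is of class $C^K$ on
$\Sigma$. It contributes a polynomial in $t$ and an error $O(|t|^K)$.

With $\beta=(n-j)/\mu<k$, the $j$-th term contributes
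$$\int_1^\infty g_j(t\rho^\mu)\rho^{n-j-1}\,d\rho
 =\frac{t^{-\beta}}\mu\int_t^\infty g_j(s)s^{\beta-1}\,ds.$$
The last integral, taken along the ray through $t$, is a primitive of
$-g_j(t)t^{\beta-1}$ on $\Sigma\setminus\{0\}$. (For $\Sigma=\Lambda$ this follows
from Cauchy's theorem, as $\beta<k$.) If $g_j(s)=\sum_l\gamma_ls^l$ near $0$,
the contribution for small $t$ therefore equals
$$c\,t^{-\beta}-\frac1\mu\sum_{l\ne-\beta}\frac{\gamma_l}{l+\beta}\,t^l
 -\frac1\mu\sum_{l=-\beta}\gamma_l\,t^l\log t$$
with a constant $c$. The last sum is empty unless $-\beta\in\nz_0$. Finally,
$G(0,\cdot)=0$ implies $\gamma_0=0$.
\end{proof}

\subsection{The Parametrix}

By Section \ref{sec:ell} there is a $q\in C_c^\infty(\rz^{2n})$ such that
$$b=[\xi]^{-\mu}a+q\in S^{0,0}_\cl$$
has no eigenvalue in $\Lambda$ at any point of $X\times X$. Given
$H_j\in\calO^{-k}(\Sigma,S^{-j,-j}_\cl)$, $0\le j<N$, we put
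\begin{equation}\label{eq:F}
 H=\sum_{j<N}H_j,\qquad
 F_j=\sum_{i<j}\ \sum_{|\alpha|=j-i}\frac1{\alpha!}\,
 [\xi]^{-\mu}(\partial_\xi^\alpha a)\,D_x^\alpha H_i .
\end{equation}
Note that $F_0=0$, that $F_j$ depends only on $H_0,\dots,H_{j-1}$, and that
$F_j\in\calO^{-k}(\Sigma,S^{-j,-j}_\cl)$. Let $h$, $h_j$, $f_j$ be the rescalings.

\begin{lemma}\label{lem:rem}
Let $N\ge M+\mu(K+2)$. Then
$$a\#h(t)=[\xi]^\mu\sum_{j<N}\big(bh_j(t)+f_j(t)\big)+r(t),$$
where $r\in C^K(\Sigma,S^{-M,-M})$ and $(1+|t|)^kr(t)$ is bounded in $S^{-M,-M}$.
\end{lemma}

\begin{proof}
Rescaling commutes with $D_x^\alpha$. Hence
$$r=\sum_{j<N}\Big(a\#h_j-\sum_{|\alpha|<N-j}\frac1{\alpha!}
 (\partial_\xi^\alpha a)D_x^\alpha h_j-[\xi]^\mu qh_j\Big).$$
By (A1), the $j$-th summand is the image of $h_j$ under a linear map which is
continuous from $S^{\nu-j,-j}$ to $S^{\nu+\mu-N,-N}$ for every $\nu$. Take
$\nu=\mu(K+1)$ and use \eqref{eq:CK} for the first claim. Take $\nu=0$ and use
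\eqref{eq:est} for the second.
\end{proof}

\begin{proposition}\label{prop:par}
Assume {\rm(H)} and let $K\in\nz$. There are
$H\in\calO^{-\infty}([0,\infty),S^{0,0}_\cl)$ with $H(0)=1$ and
$R\in C^K([0,\infty),\Lone)$ such that
$$e^{-tA}=\op(h(t))+R(t),\qquad t\ge0,$$
and $\|R(t)\|_1$ decreases rapidly as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $M>n+\mu K$ and $N\ge M+\mu(K+2)$. Since $\theta<\pi/2$, a fixed compact
contour in $\re\lambda>0$ encloses all eigenvalues of $b$. The formula
$$e^{-sb}=\frac1{2\pi i}\oint e^{-s\lambda}(\lambda-b)^{-1}\,d\lambda$$
shows that $e^{-sb}$ is entire in $s$ and belongs to
$\calO^{-\infty}([0,\infty),S^{0,0}_\cl)$. Define recursively
$$H_0(s)=e^{-sb},\qquad
 H_j(s)=-\int_0^se^{-(s-\sigma)b}F_j(\sigma)\,d\sigma,\quad1\le j<N.$$
Then $H(0)=1$ and $\partial_sH_j+bH_j+F_j=0$. By induction, $H_j$ is entire with
values in $S^{-j,-j}_\cl$, and it decreases rapidly on $[0,\infty)$ as a
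convolution of rapidly decreasing functions. The differential equation gives
the same for its derivatives. So Lemma \ref{lem:rem} applies for every $k$, and
it yields $\partial_th+a\#h=r$.

Put $P(t)=\op(h(t))$ and $T(t)=\op(r(t))$, so that $P'+AP=T$ and $P(0)=1$. For a
Schwartz function $u$, the function $P(\tau)u$ is of class $C^1$ with values in
$H^\mu$, by \eqref{eq:CK} and (A2). Differentiating $e^{-(t-\tau)A}P(\tau)u$ in
$\tau$ gives Duhamel's formula
$$R(t):=e^{-tA}-P(t)=-\int_0^te^{-(t-\tau)A}T(\tau)\,d\tau
 =-t\int_0^1e^{-t(1-v)A}T(tv)\,dv.$$
By (A1), (A3) and the choice of $M$, we have $A^iT\in C^K([0,\infty),\Lone)$ for
$0\le i\le K$. Moreover, $\sigma\mapsto e^{-\sigma A}S$ is continuous in trace
norm for each $S\in\Lone$, since the semigroup is bounded and strongly
continuous. Hence $e^{-\sigma A}T(\tau)$ is an $\Lone$-valued $C^K$-function of
$(\sigma,\tau)\in[0,\infty)^2$, with derivatives
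$e^{-\sigma A}(-A)^iT^{(l)}(\tau)$. The last expression for $R$ now shows that
$R\in C^K([0,\infty),\Lone)$. Finally, $\|T(\tau)\|_1$ decreases rapidly, and so
does
\[\|R(t)\|_1\le C\int_0^te^{-\delta(t-\tau)}\|T(\tau)\|_1\,d\tau.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Proposition \ref{prop:par} and \eqref{eq:G} give $e^{-tA}\in\calC+\Lone$ and
\begin{equation}\label{eq:key}
 \TR e^{-tA}=\int G(t[\xi]^\mu,\xi)\,d\xi+\tr R(t).
\end{equation}
Both terms are continuous for $t>0$. They decrease rapidly, because
$|G(t[\xi]^\mu,\xi)|\le C_kt^{-k}[\xi]^{-\mu k}$ for all $k$. Since $H(0)=1$ and
the finite part of a constant is zero, $G(0,\cdot)=0$. Lemma \ref{lem:exp}
expands the first term, with $c_0'=0$. Taylor's formula expands the second up to
$O(t^K)$, and $K$ is arbitrary. Constant terms are absorbed in $c_n$.
\end{proof}

\section{Comparison with the Relative Determinant}\label{sec:rel}

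\subsection{The Mellin Transform of the Heat Trace}\label{sec:mellin}

\begin{theorem}\label{thm:zeta}
Assume {\rm(H)}. For $\re z>n/\mu$ we have $A^{-z}\in\calC+\Lone$ and
\begin{equation}\label{eq:mellin}
 \Gamma(z)\TR A^{-z}=\int_0^\infty t^{z-1}\TR e^{-tA}\,dt.
\end{equation}
The function $\TR A^{-z}$ continues meromorphically to $\cz$ and is holomorphic
at $z=0$.
\end{theorem}

\begin{proof}
Insert Proposition \ref{prop:par} into \eqref{eq:powers} and substitute
$s=t[\xi]^\mu$ in the symbol:
$$\Gamma(z)A^{-z}=\op\Big([\xi]^{-\mu z}\int_0^\infty s^{z-1}H(s)\,ds\Big)
 +\int_0^\infty t^{z-1}R(t)\,dt.$$
The first integral converges in $S^{0,0}_\cl$ and the second in $\Lone$. As
$\mu\re z>n$, the first operator lies in $\calC$. By \eqref{eq:TR} and the
continuity of the finite part, its regularized trace is
$$\int[\xi]^{-\mu z}\int_0^\infty s^{z-1}G(s,\xi)\,ds\,d\xi
 =\int_0^\infty t^{z-1}\int G(t[\xi]^\mu,\xi)\,d\xi\,dt.$$
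Here Fubini's theorem applies because $[\xi]^{-\mu\re z}$ is integrable. Together
with \eqref{eq:key} this proves \eqref{eq:mellin}.

The integral over $t\ge1$ in \eqref{eq:mellin} is entire. On $(0,1)$ we insert
\eqref{eq:heat}. An error $O(t^K)$ gives a function holomorphic in $\re z>-K$,
and
\begin{equation}\label{eq:poles}
 \int_0^1t^{z-1}\,t^\alpha\log^it\,dt=\frac{(-1)^i}{(z+\alpha)^{i+1}},
 \qquad i=0,1.
\end{equation}
This yields the continuation. There is no term $t^0\log t$ in \eqref{eq:heat}, so
the pole at $z=0$ is at most simple, and division by $\Gamma(z)$ removes it.
\end{proof}

Formula \eqref{eq:poles} also identifies the coefficients in \eqref{eq:heat}
with those of the principal parts of $\Gamma(z)\zeta_A(z)$. For $\mu\in\nz$ this
is \cite[Theorem 4.3]{MSS}.

\subsection{The Quotient Formula}

We can now prove \cite[Theorem 4.5]{MSS}, for systems and without the restriction
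$\mu\in\nz$. Ellipticity and the condition on the spectrum are standing
assumptions there, being part of the definition of $\det A$ and $\det A_0$.

\begin{theorem}\label{thm:main}
Let $A$ and $A_0$ be positive self-adjoint operators with $\Lambda$-elliptic
symbols in $S^{\mu,0}_\cl$, $\mu>0$, and without spectrum in $\Lambda$. Suppose
that $e^{-tA}-e^{-tA_0}$ is of trace class for all $t>0$. Then
\eqref{eq:relzeta} converges for $\re z>n/\mu$, its meromorphic continuation is
holomorphic at $z=0$, and
$$\zeta(z;A,A_0)=\zeta_A(z)-\zeta_{A_0}(z),\qquad
 \det(A,A_0)=\frac{\det A}{\det A_0}.$$
\end{theorem}

\begin{proof}
Both operators satisfy (H). By Lemma \ref{lem:ext},
$$\tr\big(e^{-tA}-e^{-tA_0}\big)=\TR e^{-tA}-\TR e^{-tA_0}.$$
By Theorem \ref{thm:heat}, the left-hand side thus decreases rapidly and has an
expansion of the form \eqref{eq:heat}, as required for M\"uller's definition.
Theorem \ref{thm:zeta} gives the identity of the zeta functions for
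$\re z>n/\mu$, hence everywhere, and their regularity at $0$. Differentiating at
$z=0$ gives the identity of the determinants.
\end{proof}

\section{The Resolvent in an Arbitrary Sector}\label{sec:res}

Lemmas \ref{lem:exp} and \ref{lem:rem} also apply to the resolvent. We now drop
(H) and allow any $0<\theta<\pi$.

\begin{theorem}\label{thm:res}
Let $a\in S^{\mu,0}_\cl$, $\mu>0$, be $\Lambda$-elliptic. For large
$\lambda\in\Lambda$ the resolvent exists and $\|(\lambda-A)^{-1}\|\le C/|\lambda|$.
If $k\in\nz$ and $k\mu>n$, then $(\lambda-A)^{-k}\in\calC+\Lone$ and
$$\TR(\lambda-A)^{-k}\sim\sum_{j=0}^\infty d_j\,\lambda^{\frac{n-j}\mu-k}
 +\sum_{l=0}^\infty(d_l'\log\lambda+d_l'')\,\lambda^{-l-k}$$
uniformly as $|\lambda|\to\infty$ in $\Lambda$.
\end{theorem}

\begin{proof}
We take $\Sigma=\Lambda$ and $t=1/\lambda\in\Lambda$. Fix $K\ge k$,
$M>n+\mu(K+1)$ and $N\ge M+\mu(K+2)$. With $F_j$ as in \eqref{eq:F}, define
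$$H_0=(1-sb)^{-1},\qquad H_j=s(1-sb)^{-1}F_j,\quad1\le j<N.$$
The factor $s(1-sb)^{-1}=(s^{-1}-b)^{-1}$ is holomorphic near
$\Lambda\cup\{\infty\}$ on the Riemann sphere. By induction every $H_j$ is
holomorphic there and vanishes at $\infty$, so
$H_j\in\calO^{-1}(\Lambda,S^{-j,-j}_\cl)$. For $P(t)=\op(h(t))$ and
$T(t)=\op(r(t))$, Lemma \ref{lem:rem} gives
$$(1-tA)P(t)=1-tT(t).$$

By \eqref{eq:est} and (A2), $P(t)$ and $T(t)$ are uniformly bounded on $L^2$, and
$P(t)$ maps $L^2$ to $H^\mu$ for $t\ne0$. So for small $t\neq0$ the operator
$1-tA$ has the uniformly bounded right inverse $P(t)(1-tT(t))^{-1}$. The formal
adjoint of $A$ is also $\Lambda$-elliptic, and the same argument applied to it
shows that $1-tA$ is injective. This proves the first assertion. Moreover,
$(1-tA)^{-1}=P(t)+R(t)$ with
$$R(t)=t\,\big(P(t)[D]^{-\mu(K+1)}\big)\big([D]^{\mu(K+1)}T(t)\big)
 \big(1-tT(t)\big)^{-1}.$$
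Near $t=0$ the first and third brackets are of class $C^K$ in operator norm, by
\eqref{eq:CK} and Lemma \ref{lem:rem}. The second is of class $C^K$ in trace
norm, by (A3). Hence so is $R$.

Let $\Theta=\prod_{i=1}^{k-1}(1+\frac1i\,t\partial_t)$. Then
$\Theta(1-tA)^{-1}=(1-tA)^{-k}$. Under rescaling $t\partial_t$ corresponds to
$s\partial_s$, so $\Theta$ acts on $H$ by the same expression in $s$. It
annihilates the terms $s^{-1},\dots,s^{-k+1}$ in the Laurent series of $H$ at
$\infty$. Thus $\Theta H\in\calO^{-k}(\Lambda,S^{0,0}_\cl)$, and
$$(\lambda-A)^{-k}=t^k\big(\op(\Theta h(t))+\Theta R(t)\big).$$
Apply \eqref{eq:G} and Lemma \ref{lem:exp} to the first term, and Taylor's
formula to $\tr\Theta R$, which is of class $C^{K-k+1}$. Since $K$ is arbitrary,
the expansion follows.
\end{proof}

\begin{remark}
Suppose in addition that $\theta<\pi/2$ and that $A$ has no spectrum in
$\Lambda$. Then $(1+|\lambda|)\|(\lambda-A)^{-1}\|$ is bounded on $\Lambda$.
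Therefore $-A$ generates an exponentially decreasing holomorphic semigroup
\cite[Sections 2.5 and 2.6]{Pazy}, and (H) holds. So Theorems \ref{thm:heat},
\ref{thm:zeta} and \ref{thm:main} hold for all such operators, self-adjoint
or not.
\end{remark}

\section{Appendix: SG-Symbols and Ellipticity}

\subsection{Symbols and Operators}

We fix a smooth function $[y]>0$ on $\rz^n$ with $[y]=|y|$ for $|y|\ge1$. Symbols
take values in square matrices of a fixed size. The Fr\'echet space $S^{\nu,m}$
is defined by the estimates
$$|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|\le
 C_{\alpha\beta}\,[\xi]^{\nu-|\alpha|}[x]^{m-|\beta|},$$
and $S^\nu(\rz^n_\xi)$ by the same estimates for functions of $\xi$ alone. We
write $\op(p)=p(x,D)$.

The compact manifold $X$ is obtained by attaching a sphere at infinity to
$\rz^n$, with coordinates $1/|y|$ and $y/|y|$ near it. The \textit{classical}
symbols are
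$$S^{\nu,m}_\cl=[\xi]^\nu[x]^m\,C^\infty(X\times X)\subset S^{\nu,m}.$$
Taylor expansion at the boundary turns this into the usual definition by
homogeneous components, cf.\ \cite{EgSc,BaCo}. Products and derivatives act
continuously on these spaces, with the expected orders, and
$S^{\nu-i,m-j}_\cl\subset S^{\nu,m}_\cl$ for $i,j\in\nz_0$.

We use the following facts. For (A1)--(A3) see \cite{EgSc,NiRo}. Fact (A4) is due
to Duflo, see \cite{Bris}.
\begin{itemize}
\item[(A1)] We have $\op(p)\op(p')=\op(p\#p')$, and for each $N\in\nz_0$ the map
$$(p,p')\mapsto p\#p'-\sum_{|\alpha|<N}\frac1{\alpha!}
 (\partial_\xi^\alpha p)D_x^\alpha p'$$
is continuous from $S^{\nu,m}\times S^{\nu',m'}$ to $S^{\nu+\nu'-N,m+m'-N}$. For
$p\in S^{\nu,m}_\cl$, the formal adjoint of $\op(p)$ has a classical symbol equal
to $p^*$ modulo $S^{\nu-1,m-1}$.
\item[(A2)] For all $\sigma\in\rz$, $\op$ maps $S^{\nu,0}$ continuously to the
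bounded operators from $H^{\sigma}(\rz^n)$ to $H^{\sigma-\nu}(\rz^n)$.
\item[(A3)] For $\nu,m<-n$, $\op$ maps $S^{\nu,m}$ continuously to $\Lone$.
(By (A1), $\op(p)$ is a product of two operators with symbols in
$S^{\nu/2,m/2}\subset L^2(\rz^{2n})$, and these are Hilbert--Schmidt.)
\item[(A4)] If a trace class operator on $L^2$ of a closed ball has a continuous
kernel, its trace is the integral of the matrix trace of the kernel over the
diagonal.
\end{itemize}

\subsection{Ellipticity with Respect to a Sector}\label{sec:ell}

A symbol $a\in S^{\mu,0}_\cl$ is called \textit{$\Lambda$-elliptic} if, for
$(x,\xi)$ outside a compact set and all $\lambda\in\Lambda$, the matrix
$\lambda-a(x,\xi)$ is invertible with $|(\lambda-a(x,\xi))^{-1}|\le C[\xi]^{-\mu}$.
Since $\Lambda$ is a closed cone and $X\times X$ is compact, this is equivalent
to saying that $[\xi]^{-\mu}a$ has no eigenvalue in $\Lambda$ on the boundary of
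$X\times X$.

Passing to the formal adjoint replaces these boundary values by their Hermitian
adjoints, so it preserves $\Lambda$-ellipticity. If $A$ is symmetric, the
boundary values are Hermitian and have no eigenvalue in
$(-\infty,0]\subset\Lambda$. They are thus positive definite, and $a$ is
$\Lambda(\theta)$-elliptic for every $0<\theta<\pi$.

Finally, choose $0\le\chi\in C_c^\infty(\rz^{2n})$ equal to $1$ on the compact set
above, and let $q=c\chi$. The open sector $\cz\setminus\Lambda$ is stable under
addition of non-negative numbers, and it contains every sufficiently far
translate to the right of a given bounded set. For large $c$, the symbol
$b=[\xi]^{-\mu}a+q$ therefore has no eigenvalue in $\Lambda$ anywhere on
$X\times X$. Its eigenvalues form a compact set, outside of which
$(\lambda-b)^{-1}$ is holomorphic with values in
$C^\infty(X\times X)=S^{0,0}_\cl$.

\end{document}
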